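\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\FF}{\mathfrak F}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1]{\par\medskip\noindent{\it #1}\ }
\newcommand{\qend}{\hfill q.e.d.\par\medskip}
\begin{document}

\title{{\bf Tangent flows at the collapse of equifocal submanifolds\\
and of leaves of singular Riemannian foliations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the finite time singularities of the mean curvature flow of an arbitrary leaf of a singular Riemannian foliation with basic mean curvature on a compact manifold. The leaf may be singular and need not be closed. We show that the singularity is of type I, that the collapse is a smooth fibration, and that the tangent flow is unique. The tangent flows are cylinders over spherically minimal leaves of the slice foliation, and every such leaf occurs. For an equifocal submanifold, $(T-t)|A|^2$ converges to half the number of focal hyperplanes through the limit point, whatever the multiplicities are.
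\end{abstract}

\section{Introduction}
A smooth family of immersions $f_t:M\to N$ ($0\le t<T$) into a Riemannian manifold is a mean curvature flow if $\partial f_t/\partial t$ equals the mean curvature vector $H^t$ of $f_t$. We write $M_t:=f_t(M)$, denote the shape tensor by $A^t$, and always take $T$ maximal. The flow has type I singularity if $T<\infty$ and $(T-t)\sup|A^t|^2$ is bounded. Liu-Terng [LT1] described these flows for isoparametric submanifolds of Euclidean spaces and spheres. Koike passed to the equifocal submanifolds of Terng-Thorbergsson [TT], with the following result.

\head{Fact 1 ([Koi]).}{\sl Let $M$ be equifocal in a symmetric space of compact type.

{\rm(i)} Unless $M$ is minimal, $T$ is finite and $M_t$ converges to a focal submanifold $F$. The singularity is of type I provided that $M$ is irreducible, ${\rm codim}\,M\ge2$ and the fibres of $M\to F$ are spheres.

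{\rm(ii)} Each focal submanifold is the limit of exactly one flow of parallel submanifolds of $M$.}

\medskip
The same paper proves analogous statements for focal submanifolds as initial data.

The parallel and focal submanifolds form a singular Riemannian foliation. This means a partition $\FF$ of a complete connected Riemannian manifold $N$ into connected injectively immersed submanifolds (leaves) such that the smooth vector fields tangent to the leaves span their tangent spaces, and a geodesic normal to one leaf is normal to every leaf it meets. Leaves of maximal dimension are called regular. The components of the union of all leaves of a given dimension are called strata. We say that $\FF$ has {\it basic mean curvature} if the mean curvature vector field $H$ of the regular leaves descends to the local leaf spaces. This holds for the orbits of any isometric action. By Lin-Mendes-Radeschi [LMR], it also holds for every $\FF$ with closed leaves on a compact normal homogeneous space. Under this condition the flow of $H$ moves each leaf through leaves of its stratum (Lemma 3.1), and we call it the mean curvature flow of the leaf. Extending Fact 1 (i) and work of Pacini [P] on orbits, Alexandrino-Radeschi obtained the following.

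\head{Fact 2 ([AR]).}{\sl Suppose that $N$ and all leaves are compact and that $\FF$ has basic mean curvature. If the flow of a leaf has $T<\infty$, then it converges pointwise to a leaf of lower dimension and has type I singularity.}

\medskip
Alexandrino-Cavenaghi-Gon\c calves [ACG] extended Fact 2 to closed non-compact leaves under curvature bounds. They also treated non-closed leaves, for which they proved the type I property when all slice foliations have compact leaves.

These results bound the curvature, but they do not identify the blow-up or show that it is independent of the sequence of scales. Nor is Fact 1 (ii) carried over to general foliations. We settle these points, with no assumption on the leaves.

Let $F$ be a leaf. Pulling $\FF$ back by the normal exponential map $\exp^\perp$ near the zero section, and extending by dilations, gives a singular foliation $\widehat\FF$ of the normal bundle $T^\perp F$. It induces the {\it slice foliation} $\FF_p$ on each fibre $T_p^\perp F$ (see 2.1). We call a leaf $\ell$ of $\FF_p$ of dimension $k\ge1$ a {\it shrinking leaf} if it is a minimal submanifold of the sphere of radius $\sqrt{2k}$ about the origin. Then $\sqrt{-t}\,\ell$ ($t<0$) is a mean curvature flow.

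\head{Theorem A.}{\sl Let $\FF$ be a singular Riemannian foliation with basic mean curvature on a complete manifold $N$, and let $M$ be any leaf, regular or singular, closed or not. Assume that its flow has $T<\infty$, and that some compact set meets $M_{t_j}$ for a sequence $t_j\to T$ {\rm(}which is automatic if $N$ is compact{\rm)}. Then we have {\rm(i)}--{\rm(iv)}.

{\rm(i)} For each compact $K\subset N$, the function $(T-t)|A^t|^2$ is bounded on $M_t\cap K$, uniformly in $t$. In particular, the singularity is of type I if $N$ or $M$ is compact.

{\rm(ii)} As $t\to T$, the maps $f_t$ converge uniformly and in $C^\infty_{\rm loc}$ to a fibre bundle projection $f_T:M\to F$ onto a leaf $F$ with $k:=\dim M-\dim F\ge1$. Moreover $(T-t)|H^t|^2\to k/2$.

{\rm(iii)} The rescaled maps
$$\widehat f_t:=\frac1{\sqrt{T-t}}\,(\exp^\perp)^{-1}\circ f_t$$
into $T^\perp F$ converge in $C^\infty_{\rm loc}$ to a covering map $\widehat f$ of $M$ onto a leaf of $\widehat\FF$. This leaf meets each fibre in a union of $k$-dimensional shrinking leaves.

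{\rm(iv)} For each $p\in F$, the tangent flow at $(p,T)$ is unique. It is the immersed flow
$$\sqrt{-t}\,\bigl(T_pF\times\widehat f(S_p)\bigr)\quad(t<0),\qquad S_p:=f_T^{-1}(p).$$}

In (iii), near $x\in M$ we use the local inverse of $\exp^\perp$ at the zero vector over $f_T(x)$. Statement (iv) means that, as $\lambda\to\infty$, the suitably reparametrized immersions $\lambda\exp_p^{-1}\circ f_{T+t/\lambda^2}$ converge smoothly on compact subsets of $T_pF\times S_p$ to the stated limit, without passing to a subsequence. If $M$ is compact, this accounts for all of $M_t$ near $p$. So the tangent flow is then unique in the usual sense, and its multiplicity is the degree of $\widehat f$. In the situation of Theorem A we say that the flow {\it collapses to} $F$.

Our second result is the converse. It corresponds to Fact 1 (ii).

\head{Theorem B.}{\sl Let $N$ and $\FF$ be as in Theorem A, let $F$ be a leaf and let $p\in F$.

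{\rm(i)} For every shrinking leaf $\ell$ of $\FF_p$, there is a flow of leaves which collapses to $F$ and satisfies $\ell\subset\widehat f(M)$.

{\rm(ii)} For every stratum $\Sigma$ with $F\subset\overline\Sigma\setminus\Sigma$, the flow of some leaf in $\Sigma$ collapses to $F$.

{\rm(iii)} Suppose that $F$ is singular and $\FF_p$ is isoparametric, with $g$ reflection hyperplanes. Then the flow in {\rm(i)} is unique up to time translation. Exactly one flow of regular leaves collapses to $F$, and along it $(T-t)|A^t|^2\to g/2$ locally uniformly on $M$.}

\medskip
Our method also controls infinite times. Backward convergence to a minimal leaf was proved by Liu-Terng [LT2] for isoparametric submanifolds of spheres, and by Liu-Radeschi [LR] for isoparametric foliations under a Ricci curvature condition; see [BK] for the backward asymptotics of equifocal hypersurfaces. The next statement requires no sections.

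\head{Theorem C.}{\sl Let $\FF$ be a singular Riemannian foliation with basic mean curvature on a compact real analytic Riemannian manifold $N$. Assume that $H^1(N;\mathbb R)=0$ or that all leaves are compact. Then the flow of any leaf $M$ exists for all $t\le0$, and as $t\to-\infty$ it converges uniformly to a map into a minimal leaf of dimension $\dim M$. If $T=\infty$, the same holds as $t\to\infty$.}

\medskip
Under these hypotheses, every leaf therefore reaches a minimal leaf after finitely many collapses, possibly followed by one flow of infinite duration. In the setting of Fact 1 we obtain explicit constants.

\head{Corollary D.}{\sl Let $M$ be a non-minimal equifocal submanifold, or a non-minimal focal submanifold of an equifocal submanifold, in a simply connected symmetric space of compact type. Let $F$ be the limit of its flow.

{\rm(i)} At each point of $F$ the tangent flow is unique and has multiplicity one. It is congruent to $\sqrt{-t}\,(\mathbb R^{\dim F}\times\ell)$, where $\ell$ is an isoparametric submanifold, or a focal submanifold of one, which is minimal in its sphere.

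{\rm(ii)} If $M$ is equifocal and $g$ focal hyperplanes pass through the point of the closed fundamental domain corresponding to $F$, then $(T-t)|A^t|^2\to g/2$ uniformly on $M$.}

\medskip\noindent
{\it Remark 1.1.} For compact leaves, Theorem A (i) and the pointwise convergence in (ii) are due to [AR]. Uniqueness of tangent flows is known for compact embedded shrinkers of multiplicity one [S] and for round cylinders [CM]. The shrinkers in Theorem A are in general neither compact nor round cylinders. They may have multiplicity, and they may lie in continuous families (Example 4.1).

\medskip\noindent
{\it Remark 1.2.} The plan of comparing both $|A^t|^{-1}$ and $\sqrt{T-t}$ with the distance to the lower strata comes from [AR]. We prove these comparisons by local arguments, so that closedness of the leaves plays no role. We then show that the rescaled flow is an exponentially small perturbation of an analytic gradient flow, even when the leaves have infinite volume, and apply the {\L}ojasiewicz inequality.

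\medskip
The last section contains the proof of Corollary D, a table of type I constants, and examples concerning the hypotheses.

\section{Preliminaries}
In this section, we fix notation and recall the local structure of a singular Riemannian foliation $\FF$ on a complete manifold $N$. Let $L_x$ be the leaf through $x$, and let $A$ and $H$ at $x$ be its shape tensor and mean curvature vector. Denote by $N^n$ (resp. $N^{<n}$) the union of the leaves of dimension $n$ (resp. less than $n$). The set $N^{<n}$ is closed. Put $d_n:=d(\cdot,N^{<n})$, with $d_n=\infty$ if $N^{<n}=\emptyset$.

\head{2.1. The slice foliation}
For the following facts see [Mo, Chapter 6], [LyT], and the local construction in [MR, Section 3]. Let $p\in N$, $U:=T_pL_p$ and $V:=T_p^\perp L_p$. Identify a ball $P\subset U$ about $0$ with a neighborhood of $p$ in $L_p$ (a plaque) by normal coordinates. There are a singular Riemannian foliation $\FF_p$ of the Euclidean space $V$, which is invariant under dilations and has $\{0\}$ as a leaf, and a smooth family of linear isometries $\Xi_u:V\to T_u^\perp L_p$ with $\Xi_0={\rm id}$, such that the following holds. For $P$ and a ball $B_V\subset V$ small enough,
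$$\varphi(u,v):=\exp^\perp(\Xi_uv)\qquad((u,v)\in P\times B_V)$$
is a chart, in which the leaves of the restriction of $\FF$ are the sets $P\times\ell$ with $\ell\in\FF_p$. In the trivialization $\Xi$, the foliation $\widehat\FF$ is $P\times\FF_p$.

The leaves of $\FF_p$ lie in spheres about $0$, and $\FF_p$ restricts to a singular Riemannian foliation of the unit sphere. The one-point leaves form a subspace $V_0$, and $\FF_p$ is the product of the point foliation of $V_0$ with a foliation of $V':=V_0^\perp$. Each stratum of $\FF$ is a submanifold on which $\FF$ is a regular Riemannian foliation. The stratum through $p$ is $P\times(V_0\cap B_V)$ in the chart. The regular stratum is open, dense and connected, and all other strata have codimension at least two. We write $V^k$, $A^0$ and $H^0$ for the analogues of $N^k$, $A$ and $H$ for $(V,\FF_p)$.

We shall use the following consequence.

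\smallskip
$(*)$ {\sl Let $f_t$ be smooth maps of a connected manifold, each into some leaf, which converge uniformly to $f$. Then $f$ is a continuous map into a single leaf, with its manifold topology.}

\smallskip\noindent
Indeed, in the chart at $f(x)$ the function $|v|\circ f_t$ is constant on a fixed connected neighborhood of $x$, and it tends to $0$.

\head{2.2. Basic functions}
A smooth function $h$ on an open set is {\it basic} if $dh$ vanishes on the tangent spaces of the leaves. Its Laplacian along each leaf is then zero, that is,
$$dh(H)=-\Tr_{T_xL_x}\nabla dh.\leqno(2.1)$$
A vector field on a stratum is {\it projectable} if it descends under the local Riemannian submersions $\varpi$ defining the foliation. If $H$ is tangent to a stratum $\Sigma$ and projects to $\bar H$, then
$$\Delta_\Sigma(\bar h\circ\varpi)=(\Delta\bar h-d\bar h(\bar H))\circ\varpi.\leqno(2.2)$$

\head{2.3. Distance functions}
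Let $S$ be a plaque or an open piece of a stratum. The squared length of any local inverse of the normal exponential map of $S$ is basic, since its gradient is tangent to geodesics normal to the leaves.

The distance from a closed union of leaves is constant on each leaf. Indeed, a minimizing geodesic to such a set is normal to the leaf at its end, hence to the leaf at its start, and the first variation formula applies. This covers $d_n$ and the distance from the closure of a leaf. In particular, the closure of an $n$-dimensional leaf lies in $N^n$, and so leaves are complete.

\head{2.4. The rescaled mean curvature vector}
Let $g_N(u,v)$ be the matrix of the metric in the chart $\varphi$, and let $X\in V^k$ lie on the leaf $\ell$. For small $|\varepsilon|$, consider the metric on a neighborhood of $(0,X)$ in $U\times V$ whose matrix at $(u',X')$ is $g_N(u+\varepsilon u',\varepsilon X')$. The shape tensor of $U\times\ell$ at $(0,X)$ for this metric depends smoothly on $(\varepsilon,u,X)$. For $\varepsilon>0$ the metric is isometric to $\varepsilon^{-2}g_N$. For $\varepsilon=0$ it is the product of a flat metric on $U$ with the Euclidean metric of $V$. Hence, in coordinates,
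$$\varepsilon H_{\varphi(u,\varepsilon X)}=(0,H^0_X)+\varepsilon R_0(\varepsilon,u,X)\qquad(\varepsilon>0),\leqno(2.3)$$
where $R_0$ is smooth near $\{0\}\times P\times V^k$ in $\mathbb R\times P\times V^k$. Likewise
$$\varepsilon^2|A|^2(\varphi(u,\varepsilon X))\to|A^0|^2(X)\qquad(\varepsilon\to0)\leqno(2.4)$$
locally uniformly on $P\times V^k$. The same holds for the largest operator norm of a shape operator in a unit normal direction.

\head{2.5. Isoparametric slice foliations}
We call $\FF_p$ isoparametric if it consists of the parallel and focal submanifolds of a compact isoparametric submanifold of $V$. In this case the following holds (see [PT], [LT1]). There are a subspace $\mathfrak a\subset V$ and a finite reflection group $W$ on $\mathfrak a$. Its hyperplanes are the kernels of unit linear forms $\alpha_1,\dots,\alpha_g$, chosen positive on a chamber, and they carry $W$-invariant multiplicities $m_a\ge1$. Each leaf meets the closed chamber exactly once. The strata are the unions $\Omega_\sigma$ of the leaves through the open faces $\sigma$ of the closed chamber, and the projection $\Pi:\Omega_\sigma\to\sigma$ is a submersion. Along $\sigma$, the field $H^0$ is tangent to $\sigma$ and
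$$H^0=-\grad\sum_{a:\ \alpha_a|_\sigma\ne0}m_a\log\alpha_a.\leqno(2.5)$$
At a point $X$ of the open chamber the normal space is $\mathfrak a$, and $A^0_v$ has the eigenvalues $-\alpha_a(v)/\alpha_a(X)$ with multiplicities $m_a$.

\section{Proofs of Theorems A, B and C}
In this section $\FF$ has basic mean curvature, except in Lemma 3.2, where this is not needed. We prepare five lemmas and then prove Theorems C, A and B in this order. For compact leaves, the statements on $H$ in the first lemma are noted in [P] and [AR]. Expansions of the distance function are used in the same way for focal varieties in [GT].

\head{Lemma 3.1.}{\sl
{\rm(i)} The gradient of a basic function is tangent to every stratum.

{\rm(ii)} Every stratum $\Sigma$ is minimal, and $H$ is tangent to $\Sigma$ and projectable on it.

{\rm(iii)} The forward existence time $\tau(x)$ of the integral curve of $H$ in the stratum of $x$ is constant on leaves. The flow $f_t$ of $H$ maps leaves diffeomorphically onto leaves.

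{\rm(iv)} Each $\FF_p$, and its restriction to the unit sphere, has basic mean curvature.

{\rm(v)} If $N$ is a real analytic Riemannian manifold, then $\Sigma$ and $H|_\Sigma$ are analytic.}

\pf{Proof.} (i) Let $h$ be basic near $p$, and let $a:=(\grad h)_p\in V$. Differentiating $h(\varphi(0,\lambda v))$ at $\lambda=0$ shows that $\langle a,\cdot\rangle$ is constant on the leaves of $\FF_p$. So the leaf through $a$ lies in $\{|v|=|a|,\ \langle a,v\rangle=|a|^2\}=\{a\}$. Thus $a\in V_0$.

(ii) If $h$ is basic, then $\Delta h$ is basic on the regular stratum by (2.2). So $Y(\Delta h)=0$ on a dense set for every smooth field $Y$ tangent to the leaves, and $\Delta h$ is basic everywhere.

Let $S$ be a submanifold with mean curvature vector $H_S$ and distance function $r$. The standard expansion
$$\Delta(r^2/2)(\exp^\perp v)={\rm codim}\,S-\langle H_S,v\rangle+O(|v|^2)$$
gives $H_S=-\grad\Delta(r^2/2)$ along $S$. If $S$ is a plaque, it follows from 2.3 that $H$ agrees along $S$ with the gradient of a basic function. By (i), this is the gradient in $\Sigma$ of a basic function on $\Sigma$. Hence $H$ is tangent to $\Sigma$ and $d\varpi(H)$ is constant along $S$. If $S$ is open in $\Sigma$, the same argument shows that $H_S$ is tangent to $\Sigma$, so $H_S=0$.

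(iii) Let $x\in N^n$, and suppose that its integral curve exists on a compact interval $I\ni0$. The points of $L_x$ with this property form an open set. Let $B$ be its component containing $x$. By projectability, $f_t(B)$ lies in one leaf for each $t\in I$. Since $|H|$ and $d_n$ are constant on leaves, $|H|$ is bounded above and $d_n$ is bounded below on $\bigcup_{t\in I}f_t(B)$. As $N$ is complete, the curves starting in $B$ near a given point of $\overline B$ remain in a compact subset of $N^n$. So $B$ is closed in $L_x$, and $B=L_x$. Applying this in both time directions proves (iii).

(iv) The $V$-component of the left side of (2.3) is projectable on $V^k$, and it converges smoothly to $H^0$. The mean curvature vector in the unit sphere is $H^0_X+kX$, and the radial field is projectable by dilation invariance.

(v) By (ii) and analytic elliptic regularity [Mor], $\Sigma$ is analytic. The elliptic operator $\Delta-\bar H$ on a local leaf space has local solutions with any prescribed differential at a point. So we may choose coordinates on the local leaf space which are solutions. By (2.2) their pull-backs are harmonic on $\Sigma$, hence analytic. Therefore the foliation of $\Sigma$ is analytic, and so is $H$.\qend

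\head{Lemma 3.2.}{\sl For each compact $K\subset N$ there is $C$ such that $|A|\le C(1+1/d_n)$ on $K\cap N^n$ for all $n$.}

\pf{Proof.} It suffices to prove the bound near each point $p$. We argue by induction on $j:=n-\dim L_p$, for all singular Riemannian foliations at once. If $j<0$, then $N^n$ misses a neighborhood of $p$. If $j=0$, the $n$-dimensional leaves in the chart are $P\times\{v\}$ with $v\in V_0$, and $A$ is locally bounded.

Let $j>0$. Consider the Euclidean space $E:=U\times V$ with leaves $U\times\ell$, and let $d_n^0$ be the Euclidean distance from $E^{<n}$. The leaves through the unit sphere of $V'$ have dimension greater than $\dim L_p$, and $d_n^0\le1$ on this sphere. By induction and compactness, $|A^0|\le C/d_n^0$ at the points of $E^n$ on this sphere. This inequality is invariant under dilations and under translations in $U\times V_0$, so it holds on all of $E^n$.

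Near $p$, the metric $g_N$ is uniformly equivalent to the Euclidean metric and has bounded Christoffel symbols. Hence $|A|\le C(1+|A^0|)$. A Euclidean nearest point of $E^{<n}$ to $x$ has norm at most $2|x|$, so it lies in the chart when $x$ is near $p$. Hence $d_n\le Cd_n^0$, and the bound follows.\qend

\head{Lemma 3.3.}{\sl For each compact $K\subset N$ there are $\delta,C>0$ such that every $x\in K\cap N^n$ with $d_n(x)\le\delta$ satisfies
$$\tau(x)\le Cd_n(x)^2\qquad\text{and}\qquad d(x,f_t(L_x))\le1\quad(0\le t<\tau(x)).$$}

\pf{Proof.} Let $K_1$ be the closed $1$-neighborhood of $K$, and let $C_1$ be its constant in Lemma 3.2. We first find a leaf of lower dimension which is almost flat at the scale of its distance from $x$.

Fix $\Lambda>1$. Since $d_0(x)=\infty$, there is a largest $m<n$ with $d_m(x)>\Lambda d_{m+1}(x)$. Then
$$r_0:=d_{m+1}(x)\le\Lambda^nd_n(x).$$
Let $q\in N^{<m+1}$ be a nearest point to $x$. We have $d_m(q)\ge(\Lambda-1)r_0>0$, so $q\in N^m$. If $r_0\le1/2$, Lemma 3.2 gives
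$$r_0(1+|A|(q))\le(1+C_1)r_0+C_1/(\Lambda-1).$$
Let $\theta\in(0,1/2)$ be a small number, to be fixed in terms of $K_1$. Choosing first $\Lambda$ and then $\delta$, we arrange that $r_0(1+|A|(q))\le\theta$.

Put $L_t:=f_t(L_x)$ and $r(t):=d(q,L_t)=d(L_q,L_t)$. This is a positive continuous function with $r(0)\le r_0$. We claim that the upper right derivative of $r^2$ is at most $-1$ whenever $r(t)\le r_0$.

Let $x_*\in\overline{L_t}\subset N^n$ be nearest to $q$, and let $\gamma:[0,1]\to N$ be a minimizing geodesic from $q$ to $x_*$. It lies in $K_1$. It is normal to $L_{x_*}\subset\overline{L_t}$, hence to $L_q$. Consider the Jacobi field with $J(0)=a\in T_qL_q$ and $J'(0)=-A_{\gamma'(0)}a+b$, where $b\in T_q^\perp L_q$. In a parallel frame,
$$J(1)=a+b+O(\theta)|a+b|,\qquad J'(1)=b+O(\theta)|a+b|.$$
So for small $\theta$ the normal exponential map of $L_q$ has a local inverse sending $x_*$ to $\gamma'(0)$. Let $\rho$ be its length. The Hessian of $\rho^2/2$ at $x_*$ sends $J(1)$ to $J'(1)$. It therefore differs by $O(\theta)$ from an orthogonal projection with $m$-dimensional kernel. Such a projection has trace at least $n-m\ge1$ over any $n$-dimensional subspace. Since $\rho^2$ is basic, (2.1) gives
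$$d(\rho^2)(H_{x_*})\le-2+O(\theta)\le-1$$
once $\theta$ is small. For small $h>0$ we have $f_h(x_*)\in\overline{L_{t+h}}$. Hence $r(t+h)\le\rho(f_h(x_*))$, with equality at $h=0$. This proves the claim.

It follows that $r(t)^2\le r_0^2-t$ on $[0,\tau(x))$. Thus $\tau(x)\le r_0^2$ and $d(x,L_t)\le2r_0\le1$.\qend

The next lemma provides a substitute for the volume of non-compact leaves. Step 1 of its proof adapts the Kamber-Tondeur theorem that a basic mean curvature form on a compact manifold is closed (see [To]). Royo Prieto, Saralegi-Aranguren and Wolak [RSW] proved the closely related fact that all strata are taut when $N$ is compact and simply connected. We need a statement about the given metric, and we prove it directly.

\head{Lemma 3.4.}{\sl Let $N$ be compact. Assume that $H^1(N;\mathbb R)=0$ or that all leaves are compact. Then each stratum carries a smooth positive basic function $\mu$ with $H=-\grad\log\mu$.}

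\pf{Proof.} If the leaves are compact, let $\mu$ be the volume of the leaf multiplied by the order of its holonomy group in the stratum. The assertion follows from local Reeb stability and the first variation formula. From now on assume that $H^1(N;\mathbb R)=0$. Let $N^n$ be the regular stratum, and put $\kappa:=\langle H,\cdot\rangle$ on each stratum.

\smallskip
{\it Step 1: $\kappa$ is closed on $N^n$.} The flow of a projectable field $Y$ changes the volume element of the leaves at the logarithmic rate $D(Y)=\dv_LY^\top-\kappa(Y)$. Here $\top$ and $\dv_L$ denote the tangential part and the divergence along the leaves. We have $D([Y_1,Y_2])=Y_1D(Y_2)-Y_2D(Y_1)$. For a local projectable orthonormal frame $(e_i)$ normal to the leaves, this reads $\dv_L[e_i,e_j]^\top=-d\kappa(e_i,e_j)$. The field
$$Y:=\sum_{i<j}d\kappa(e_i,e_j)\,[e_i,e_j]^\top$$
is independent of the frame. Since $\kappa$ is locally a pull-back by $\varpi$, the coefficients $d\kappa(e_i,e_j)$ are basic. Since $Y$ is tangent to the leaves, it preserves the transverse volume. Hence $\dv Y=\dv_LY=-|d\kappa|^2$. The flow of $Y$ maps each compact set $\{d_n\ge c\}$ ($c>0$) onto itself, so $\dv Y$ has integral zero over it. Thus $d\kappa=0$.

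\smallskip
{\it Step 2: $\kappa=-d\log\mu$ on $N^n$ with $\mu$ bounded.} A nonzero multiple of any loop in $N^n$ bounds a smooth map of a compact oriented surface into $N$. Make this map transverse to all strata. It then meets the singular set in finitely many points, all on strata of codimension two. At such a point $V'$ is a plane foliated by concentric circles. So a small loop around the point is homotopic in $N^n$ to a loop in a leaf, along which $\kappa$ vanishes. By Stokes' theorem all periods of $\kappa$ vanish, and $\mu$ exists.

By Lemma 3.3, $d_n\ge\min(\delta,\sqrt{\tau/C})$. Since $\tau$ does not decrease along the backward flow, that flow exists for all time, and $f_{-1}$ maps $N^n$ into a compact subset of $N^n$. As $\mu\le\mu\circ f_{-1}$, the function $\mu$ is bounded.

\smallskip
{\it Step 3: singular strata.} Let $\Sigma$ be a stratum with leaves of dimension $n-k$, $k\ge1$. Near a point of $\Sigma$, let $\rho$ be the distance from $\Sigma$ and $\pi$ the nearest point projection. Let $x$ be regular and $q:=\pi(x)$. Both $\rho$ and the distance from the plaque of $q$ are basic near $x$, and they agree at $x$. Hence $\pi$ maps the plaque of $x$ into the plaque of $q$.

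In the chart of 2.1 we therefore have $T_xL_x=U\oplus(T_xL_x\cap\ker d\pi)$. So $T_xL_x$ is within $O(\rho)$ of $T_qL_q\oplus E_x$ for some $k$-dimensional subspace $E_x\subset T_q^\perp\Sigma$, locally uniformly. At $q$, the Hessian of $\rho^2/2$ is the projection onto $T_q^\perp\Sigma$. If $h$ is a local basic function on $\Sigma$, then $h\circ\pi$ is basic, and its Hessian vanishes on $T_q^\perp\Sigma\times T_q^\perp\Sigma$. Now (2.1) gives
$$d\log\mu(\grad\rho)=\frac k\rho+O(1),\qquad
\kappa_x(\grad(h\circ\pi))=\kappa_q(\grad(h\circ\pi))+O(\rho).\leqno(3.1)$$
Define
$$\mu_\Sigma(q):=\limsup_{N^n\ni x\to q}\mu(x)/\rho(x)^k\qquad(q\in\Sigma).$$
By Lemma 3.1 (i), a short geodesic normal to $\Sigma$ through a regular point is regular except at its foot. By (3.1), $\mu/\rho^k$ changes along it by a bounded factor. Since $\mu$ is bounded, $\mu_\Sigma$ is finite everywhere. It is positive at the feet of such geodesics.

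Let $Y$ be either a smooth field tangent to the leaves or a field $\grad(h\circ\pi)$. Its local flow $\psi_t$ preserves $\rho$ and all strata. The function $\kappa(Y)$ is continuous on $N^n\cup\Sigma$, by (3.1). On $N^n$ we have
$$\mu\circ\psi_t=\mu\cdot\exp\Bigl(-\int_0^t\kappa(Y)\circ\psi_s\,ds\Bigr),$$
so the same identity holds for $\mu_\Sigma$ on $\Sigma$. These fields $Y$ span $T\Sigma$, so compositions of their flows give local coordinates on $\Sigma$. Since $\Sigma$ is connected, $\mu_\Sigma$ is smooth and positive, and $d\log\mu_\Sigma=-\kappa$.\qend

The last lemma is a known form of the argument of {\L}ojasiewicz (compare [HT]).

\head{Lemma 3.5.}{\sl Let $\Phi$ be an analytic function on an analytic Riemannian manifold. Let $X(s)$ {\rm(}$s\ge s_0${\rm)} be a curve in a compact set with $|X'+\grad\Phi|\le Ce^{-s/2}$. Then $|\grad\Phi(X(s))|$ is integrable, and $X(s)$ converges to a critical point of $\Phi$.}

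\pf{Proof.} Take $C>0$. Put $E:=\Phi(X)+C^2e^{-s}$ and $b:=(|\grad\Phi(X)|^2+C^2e^{-s})^{1/2}$. Then $E'\le-b^2/2$. After adding a constant to $\Phi$, we have $E\searrow0$ and $\Phi(X)\to0$. The {\L}ojasiewicz inequality [L] gives $\vartheta\in[1/2,1)$ such that $|\Phi|^\vartheta\le C'|\grad\Phi|$ near the zeros of $\Phi$ in the compact set. Hence $E^\vartheta\le C''b$ for large $s$, and $-(E^{1-\vartheta})'\ge cb$ with $c>0$. So $b$ is integrable. Thus $X$ has finite length, and its limit is critical.\qend

\pf{Proof of Theorem C.} Let $x\in M\subset N^n$. By Lemma 3.3 we have $d_n\ge\min(\delta,\sqrt{\tau/C})$ on $N^n$. So the backward integral curve of $x$ stays in a compact subset of its stratum, and it exists for all $t\le0$. If $T=\infty$, the forward curve also stays in a compact subset. By Lemma 3.4 and Lemma 3.1 (v), these curves are gradient lines of the analytic functions $\pm\log\mu$. By Lemma 3.5 they have finite length and converge to zeros of $H$. The convergence is uniform in $x$ because $|H|$ is constant on leaves. By $(*)$, the limit points lie in one leaf.\qend

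We now apply these results to a slice foliation. Let $k\ge1$. Lemma 3.4 gives a function $\mu$ on the part of $V^k$ in the unit sphere. (If this sphere is a circle, it is a single leaf, and we take $\mu=1$.) Extend it by $\mu(X):=|X|^k\mu(X/|X|)$. Then $H^0=-\grad\log\mu$ on $V^k$. Put
$$Z_X:=\frac X2+H^0_X=-\grad\Phi,\qquad\Phi:=\log\mu-\frac{|X|^2}4.\leqno(3.2)$$
By Lemma 3.1, $\Phi$ is analytic on $V^k$, and $Z$ is projectable and normal to the leaves. Since $\langle H^0_X,X\rangle=-k$, the zero set of $Z$ is the union of the $k$-dimensional shrinking leaves.

\pf{Proof of Theorem A.} Put $n:=\dim M$, $\varepsilon:=\sqrt{T-t}$ and $s:=-\log(T-t)$, so that $\varepsilon=e^{-s/2}$.

\smallskip
{\it Step 1: the curvature bound.} After passing to a subsequence, there are points $x_j\in M_{t_j}$ converging in $N$. Since $\tau(x_j)=T-t_j\to0$, the limit is not in $N^n$. Hence $d_n(x_j)\to0$. By the second assertion of Lemma 3.3, some compact set meets every $M_t$. Applying the first assertion to this set, we obtain $c>0$ with
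$$d_n\ge c\,\varepsilon\quad\text{on }M_t.\leqno(3.3)$$
Lemma 3.2 now gives the bound in (i). As $|H|$ is constant on leaves, $|H^t|\le C/\varepsilon$ on all of $M_t$. So $f_t$ converges uniformly to a map $f_T$, and
$$d(f_t(x),f_T(x))\le2C\varepsilon.\leqno(3.4)$$
In particular, all $M_t$ lie in one compact set if $M$ is compact. This proves (i). By $(*)$, $f_T$ maps $M$ continuously into a leaf $F$. Since $T$ is maximal, $F\subset N^{<n}$, that is, $k\ge1$.

\smallskip
{\it Step 2: the rescaled equation.} Let $p\in F$ and take the chart $\varphi$ at $p$. Let $P'$ be a smaller ball concentric with $P$, and let $B$ be a component of $f_T^{-1}(P')$. By (3.4), there is $t_0<T$ such that for $t\ge t_0$ and $x\in B$ we can write
$$f_t(x)=\varphi(u_s(x),\varepsilon X_s(x)).$$
This defines $G_s:=(u_s,X_s):B\to Q:=P\times V^k$ for $s\ge s_0:=-\log(T-t_0)$. The map $G_s$ is $\widehat f_t$ in the trivialization $\Xi$. It is a local diffeomorphism into a single leaf $P\times\ell_s$ of $Q$.

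By (3.4), $X_s$ is bounded and $u_s$ stays close to $P'$. By (3.3), $X_s$ stays at a fixed positive distance from $V^{<k}$. So all the sets $G_s(B)$ lie in one compact set $K_0\subset Q$. By (2.3),
$$\partial_sG_s=(Z+\varepsilon R)\circ G_s,\leqno(3.5)$$
where $Z$ stands for $(0,Z)$, and $R=R(\varepsilon,u,X)$ is $R_0$ with its $U$-component multiplied by $\varepsilon$. For each $\varepsilon>0$ the field $Z+\varepsilon R$ is tangent to $Q$ and projectable, by Lemma 3.1 (ii).

The number $a(s):=|Z_{X_s(x)}|$ does not depend on $x\in B$. By (3.2) and Lemma 3.5,
$$\int_{s_0}^\infty(a(s)+\varepsilon)\,ds<\infty.\leqno(3.6)$$
So $G_s$ converges uniformly to a map $G_\infty$ into the zero set of $Z$.

\smallskip
{\it Step 3: smooth convergence.} Fix $x\in B$. Choose coordinates $(y,z)$ on $Q$ near $G_\infty(x)$ in which the plaques are the sets $z={\rm const}$. Let $E_j$ be the lift of $\partial/\partial z_j$ normal to the leaves. Since $Z$ is normal and projectable,
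$$Z=\sum_jb_j(z)E_j,\qquad|b_j|\le C|Z|.\leqno(3.7)$$
Let $z(s)$ be the $z$-coordinate of $G_s(x)$. Solutions of (3.5) starting in the same plaque as $G_s(x)$ have this same $z$-coordinate. Their $y$-coordinates solve $y'=Y_s(y)$, where $Y_s(y)$ is the $y$-component of $Z+\varepsilon R$ at $(y,z(s))$. By (3.7),
$$\|Y_s\|_{C^l}\le C_l\,(a(s)+\varepsilon)\qquad(l\ge0).$$
By (3.6) and Gronwall's inequality, the following holds for large $s_1$. The flow of $Y_s$ from time $s_1$ keeps a fixed small ball inside the coordinate domain, and it converges there in $C^\infty$ to a map with invertible differential. Composing with $G_{s_1}$, we see that $G_s\to G_\infty$ smoothly near $x$, and that $G_\infty$ is a local diffeomorphism into a leaf.

Since $M$ is connected, $\widehat f_t$ converges in $C^\infty_{\rm loc}$ to a local diffeomorphism $\widehat f$ into a single leaf $\widehat L$ of $\widehat\FF$. Consequently $f_t=\exp^\perp(\varepsilon\widehat f_t)$ converges in $C^\infty_{\rm loc}$ to $f_T$, which is the foot point of $\widehat f$. Also $\varepsilon^2|H^t|^2\to k/2$ by (2.3), because $H^0_X=-X/2$ and $|X|^2=2k$ at the zeros of $Z$.

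\smallskip
{\it Step 4: $\widehat f$ is a covering.} Cover $K_0$ by finitely many coordinate domains as in Step 3. By (3.7), the derivative of $Z+\varepsilon R$ in unit directions tangent to the leaves is at most $C(a(s)+\varepsilon)$ along $G_s(B)$. By (3.6), the pull-backs of the Euclidean metric by $G_\infty$ and by $G_{s_0}$ are uniformly equivalent on $B$. The latter is uniformly equivalent on $B$ to $f_{t_0}^*g_N$, which is a complete metric on $M$.

Let $\gamma:[0,1]\to\widehat L$ be a smooth path which has a lift on $[0,b)$, and take for $p$ the foot point of $\gamma(b)$. A final segment of the lift lies in one set $B$. It has finite length for $f_{t_0}^*g_N$, so the lift extends to $b$. Thus $\widehat f$ lifts all smooth paths, and it is a covering onto $\widehat L$. This proves (iii).

Over each ball $P$, the leaf $\widehat L$ is the product of $P$ with its fibre. Any covering of this product is again a product with $P$. Since $F$ is connected, $f_T$ is a fibre bundle projection onto $F$. This completes the proof of (ii).

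\smallskip
{\it Step 5: the tangent flow.} Identify $f_T^{-1}(P')$ with $P'\times S_p$. Then $u_s(u,b)\to u$ in $C^\infty_{\rm loc}$. Let $b$ range over a compact subset of $S_p$, and $u$ over a small ball. By the inverse function theorem, after reparametrizations converging smoothly to the identity we have $f_t(u,b)=\varphi(u,\varepsilon X_s(u,b))$. Substitute $u=\varepsilon u'$. Since $d\varphi_{(0,0)}={\rm id}$,
$$\varepsilon^{-1}\exp_p^{-1}\varphi\bigl(\varepsilon u',\varepsilon X_s(\varepsilon u',b)\bigr)\longrightarrow u'+\widehat f(b)$$
smoothly on compact subsets of $U\times S_p$. At rescaled time $t<0$ we take $\varepsilon=\sqrt{-t}/\lambda$, and (iv) follows. If $M$ is compact, the images of the points outside a fixed neighborhood of $S_p$ stay at a positive distance from $p$ near time $T$. So they do not contribute to the limit.\qend

\pf{Proof of Theorem B.} (i) Let $k:=\dim\ell$ and $\eta\in\ell$. Replace $R$ by its orthogonal projection to $TQ$, which changes nothing for $\varepsilon>0$. Near $(0,(0,\eta))\in\mathbb R\times Q$, consider the smooth autonomous system
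$$\varepsilon'=-\varepsilon/2,\qquad G'=(Z+\varepsilon R)(G).$$
The point $(0,(0,\eta))$ is an equilibrium. The covector $d\varepsilon$ is an eigenvector of the transposed linearization, with eigenvalue $-1/2$. So it does not vanish on the sum of the generalized eigenspaces whose eigenvalues have negative real part.

By the stable manifold theorem, which does not require hyperbolicity, there is a local manifold tangent to this sum on which all solutions converge to the equilibrium. It contains a point with $\varepsilon>0$. We obtain a solution $(\varepsilon,(u_s,X_s))\to(0,(0,\eta))$, and after a shift of $s$ we have $\varepsilon=e^{-s/2}$. Put $t=T-e^{-s}$. Then $x(t):=\varphi(u_s,\varepsilon X_s)$ is an integral curve of $H$ in $N^{\dim F+k}$, and it tends to $p$ as $t\to T$. By Theorem A, the flow $L_{x(t)}$ collapses to $F$. Since $\eta\in\widehat f(M)$, we have $\ell\subset\widehat f(M)$.

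(ii) Since $p\in\overline\Sigma\setminus\Sigma$, there are $k\ge1$ and a component $\Omega$ of $V^k$ with $\varphi(P\times(\Omega\cap B_V))\subset\Sigma$. Theorem C, applied to the unit sphere of $V$, gives a leaf in $\Omega$ which is minimal in that sphere. (If the sphere is a circle, this is trivial.) A dilate of this leaf is a shrinking leaf, and the flow constructed from it in (i) lies in $\Sigma$.

(iii) We use the notation of 2.5. Let $\sigma\ne V_0$ be a face. By (2.5), $Z|_\sigma=-\grad\Phi_\sigma$, where
$$\Phi_\sigma(X):=\sum_{a:\ \alpha_a|_\sigma\ne0}m_a\log\alpha_a(X)-\frac{|X|^2}4.\leqno(3.8)$$
The Hessian of $\Phi_\sigma$ is at most $-\frac12\,{\rm id}$, and $\Phi_\sigma\to-\infty$ at $\partial\sigma$ and at infinity. So $\Phi_\sigma$ has exactly one critical point $\eta_\sigma$, and $\Omega_\sigma$ contains exactly one shrinking leaf $\ell_\sigma$.

Consider two flows as in (i) for $\ell_\sigma$, translated so that they have the same $T$. Each gives a solution $(u^i_s,X^i_s)$ of (3.5) converging to $(0,\eta_\sigma)$. By projectability, both curves $\xi_i:=\Pi(X^i_s)$ solve one equation $\xi'=\bar Z(\varepsilon,\xi)$, where $\bar Z$ is smooth and $\bar Z(0,\cdot)=-\grad\Phi_\sigma$. As in the Euclidean case [LT1], concavity makes solutions separate. For large $s$,
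$$\frac d{ds}|\xi_1-\xi_2|^2\ge\frac12|\xi_1-\xi_2|^2.$$
Since $\xi_1-\xi_2\to0$, we get $\xi_1=\xi_2$ for large $s$. So the two flows consist of the same leaves near time $T$, and hence they coincide. By Theorem A (iii), a flow of regular leaves collapsing to $F$ belongs to the shrinking leaf of the open chamber. So there is exactly one such flow.

It remains to compute the limit. Let $\eta$ be the critical point in the open chamber. By (2.4) and 2.5, $(T-t)|A^t|^2$ converges locally uniformly to $\sum_am_a/\alpha_a(\eta)^2$. We use the identity
$$\sum_{a\ne b}\frac{m_a\langle\alpha_a,\alpha_b\rangle}{\alpha_a\,\alpha_b}=0,\leqno(3.9)$$
of a kind familiar from the theory of Dunkl operators [D]. To prove it, note that the left side is $W$-invariant. Its product with $\alpha_1\cdots\alpha_g$ is therefore a skew-invariant polynomial of degree less than $g$. Such a polynomial vanishes on all $g$ hyperplanes, so it is zero.

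The critical point equation is $\sum_am_a\alpha_a/\alpha_a(\eta)=\langle\eta,\cdot\rangle/2$. Take its inner product with $\sum_b\alpha_b/\alpha_b(\eta)$. By (3.9), the result is $\sum_am_a/\alpha_a(\eta)^2=g/2$.\qend

\section{Equifocal submanifolds and examples}
In this section, we first return to an equifocal submanifold in a simply connected symmetric space of compact type. We use the following facts from [TT], [HLO] and [A]. Its parallel and focal submanifolds are the leaves of a singular Riemannian foliation with compact leaves and basic mean curvature. They correspond bijectively to the points of the closure of the fundamental domain $\widetilde C$ of the associated affine Coxeter group. The slice foliation at the point corresponding to $w\in\partial\widetilde C$ is isoparametric. After translation by $-w$, its reflection hyperplanes are the focal hyperplanes through $w$, with their multiplicities, and its chamber is the cone over $\widetilde C-w$.

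\pf{Proof of Corollary D.} The time $T$ is finite by [Koi, Theorems A and B], so Theorem A applies. Let $w$ correspond to $F$. Each leaf close to $F$ corresponds to a single point of the closed domain, so it meets the slice in a single leaf of $\FF_p$. For $M_t$, this is a fibre of $\Pi:\Omega_\sigma\to\sigma$, where $\sigma$ is the cone at $w$ over the stratum of the closed domain in which the flow takes place. Since $\Pi$ is a proper submersion, the rescaled fibres converge to $\ell_\sigma$ with multiplicity one. This proves (i). Statement (ii) follows from Theorem B (iii) and the compactness of $M$.\qend

Koike measures the singularity by $\max_{|v|=1}\|A^t_v\|_\infty^2$, where $\|\cdot\|_\infty$ is the operator norm. For equifocal $M$, Theorem A together with 2.4 and 2.5 gives
$$c:=\lim_{t\to T}(T-t)\max_{|v|=1}\|A_v^t\|_\infty^2=\max_a\frac1{\alpha_a(\eta)^2},$$
where $\eta$ maximizes (3.8) on the open chamber. For $g=1$ this is the value $1/(2m)$ found in [Koi].

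Suppose that the hyperplanes through $w$ intersect in codimension two, and that the two walls have multiplicities $m_1\le m_2$. Then $2k=g(m_1+m_2)$. Let $\theta$ be the angle from the wall of multiplicity $m_1$. On a circle about the origin, $\prod_a\alpha_a^{m_a}$ is a constant multiple of $\sin^{m_1}(g\theta/2)\cos^{m_2}(g\theta/2)$. So $\eta$ is determined by $\tan^2(g\theta/2)=m_1/m_2$, and $c=1/(2k\sin^2\theta)$. For $g=3,6$ the two multiplicities are equal (see [LT2, Section 4]). This gives Table 1, which covers every collapse of an equifocal submanifold of codimension at most two.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}\hline
$g$&multiplicities&$\lim(T-t)|A^t|^2$&$c$\\\hline
$1$&$m$&$1/2$&$1/(2m)$\\\hline
$2$&$m_1\le m_2$&$1$&$1/(2m_1)$\\\hline
$3$&$m$&$3/2$&$2/(3m)$\\\hline
$4$&$m_1\le m_2$&$2$&$\bigl(1+\sqrt{m_2/(m_1+m_2)}\bigr)/(2m_1)$\\\hline
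$6$&$m$&$3$&$(2+\sqrt3)/(3m)$\\\hline
\end{tabular}

\medskip{\bf Table 1.}
\end{center}

\noindent
{\it Example 4.1.} Let $0<a\le b$, and let $\mathbb R$ act on $S^4\subset\mathbb C^2\times\mathbb R$ by $(e^{ia\theta}z_1,e^{ib\theta}z_2,h)$. With $\mu^2=a^2|z_1|^2+b^2|z_2|^2$, the flow of the orbits is
$$z_1'=(1-a^2/\mu^2)z_1,\qquad z_2'=(1-b^2/\mu^2)z_2,\qquad h'=h.$$
Every orbit with $0<|h|<1$ collapses to a pole.

If $a=b$, the shrinking leaves at a pole form a $2$-sphere, and so do the flows collapsing to it. Thus the uniqueness in Fact 1 (ii) and Theorem B (iii) fails for general slice foliations.

Let $a<b$ and $z_1z_2\ne0$. If $h\ne0$, then $\mu^2\le2b^2(T-t)$, so $|z_2|/|z_1|\to0$. The tangent flow is the shrinking circle in the $z_1$-plane. For $(a,b)=(2,3)$ it has multiplicity two. For irrational $b/a$, the map $\widehat f$ is the universal covering of the circle, and the slice foliation has non-compact leaves. If $h=0$, the orbit is not minimal and $T=\infty$. So the finiteness of $T$ in Fact 1 (i) does not extend to general foliations, even on spheres.

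\medskip\noindent
{\it Example 4.2.} On $\mathbb R\times S^1$ with the complete metric $dr^2+e^{-2r^3}d\theta^2$, the circles move by $r'=3r^2$. Those with $r>0$ leave every compact set in finite time. So the assumption on a compact set in Theorem A cannot be omitted.

\medskip\noindent
{\it Example 4.3.} Consider the mapping torus of a matrix in $SL(2,\mathbb Z)$ with eigenvalues $\lambda^{\pm1}$, $\lambda>1$. Give it the metric $dr^2+\lambda^{2r}dx^2+\lambda^{-2r}dy^2$, where $x$ and $y$ are coordinates along the eigenlines. The $x$-lines form Carri\`ere's Riemannian flow [Ca]. Here $H=-(\log\lambda)\partial_r$ is basic and nowhere zero, so no leaf is minimal. Thus Theorem C fails if both of its alternative assumptions are dropped.

\bigskip
\centerline{{\bf References}}
\medskip
{\small\parindent0pt\parskip3pt

[A] M. M. Alexandrino, Singular Riemannian foliations with sections, Illinois J. Math. {\bf 48} (2004) 1163--1182.

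[ACG] M. M. Alexandrino, L. F. Cavenaghi and I. Gon\c calves, On mean curvature flow of singular Riemannian foliations: non compact cases, arXiv:1909.04201.

[AR] M. M. Alexandrino and M. Radeschi, Mean curvature flow of singular Riemannian foliations, J. Geom. Anal. {\bf 26} (2016) 2204--2220.

[BK] K. Baba and N. Koike, Equifocal hypersurfaces in symmetric spaces of compact type and backward mean curvature flows, arXiv:2607.25025.

[Ca] Y. Carri\`ere, Flots riemanniens, Ast\'erisque {\bf 116} (1984) 31--52.

[CM] T. H. Colding and W. P. Minicozzi II, Uniqueness of blowups and {\L}ojasiewicz inequalities, Ann. of Math. {\bf 182} (2015) 221--285.

[D] C. F. Dunkl, Differential-difference operators associated to reflection groups, Trans. Amer. Math. Soc. {\bf 311} (1989) 167--183.

[GT] J. Ge and Z. Tang, Geometry of isoparametric hypersurfaces in Riemannian manifolds, Asian J. Math. {\bf 18} (2014) 117--125.

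[HLO] E. Heintze, X. Liu and C. Olmos, Isoparametric submanifolds and a Chevalley-type restriction theorem, AMS/IP Stud. Adv. Math. {\bf 36}, Amer. Math. Soc., 2006, 151--190.

[HT] S.-Z. Huang and P. Tak\'a\v c, Convergence in gradient-like systems which are asymptotically autonomous and analytic, Nonlinear Anal. {\bf 46} (2001) 675--698.

[Koi] N. Koike, Collapse of the mean curvature flow for equifocal submanifolds, Asian J. Math. {\bf 15} (2011) 101--128; arXiv:0908.3086.

[LMR] S. Lin, R. A. E. Mendes and M. Radeschi, Manifold submetries from compact homogeneous spaces, arXiv:2512.16606.

[LR] X. Liu and M. Radeschi, Polar foliations on symmetric spaces and mean curvature flow, J. Reine Angew. Math. {\bf 791} (2022) 135--155.

[LT1] X. Liu and C.-L. Terng, The mean curvature flow for isoparametric submanifolds, Duke Math. J. {\bf 147} (2009) 157--179.

[LT2] X. Liu and C.-L. Terng, Ancient solutions to mean curvature flow for isoparametric submanifolds, Math. Ann. {\bf 378} (2020) 289--315.

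[L] S. {\L}ojasiewicz, Ensembles semi-analytiques, IHES notes, 1965.

[LyT] A. Lytchak and G. Thorbergsson, Curvature explosion in quotients and applications, J. Differential Geom. {\bf 85} (2010) 117--139.

[MR] R. A. E. Mendes and M. Radeschi, A slice theorem for singular Riemannian foliations, with applications, Trans. Amer. Math. Soc. {\bf 371} (2019) 4931--4949.

[Mo] P. Molino, Riemannian foliations, Progress in Math. {\bf 73}, Birkh\"auser, 1988.

[Mor] C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I, Amer. J. Math. {\bf 80} (1958) 198--218.

[P] T. Pacini, Mean curvature flow, orbits, moment maps, Trans. Amer. Math. Soc. {\bf 355} (2003) 3343--3357.

[PT] R. S. Palais and C.-L. Terng, Critical point theory and submanifold geometry, Lecture Notes in Math. {\bf 1353}, Springer, 1988.

[RSW] J. I. Royo Prieto, M. Saralegi-Aranguren and R. Wolak, Cohomological tautness of singular Riemannian foliations, arXiv:1702.06631.

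[S] F. Schulze, Uniqueness of compact tangent flows in mean curvature flow, J. Reine Angew. Math. {\bf 690} (2014) 163--172.

[TT] C.-L. Terng and G. Thorbergsson, Submanifold geometry in symmetric spaces, J. Differential Geom. {\bf 42} (1995) 665--718.

[To] P. Tondeur, Geometry of foliations, Monographs in Math. {\bf 90}, Birkh\"auser, 1997.
\par}

\end{document}
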